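\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}
  \newtheorem{defn}{Definition}
  \newtheorem{prop}{Proposition}
\theoremstyle{definition}
  \newtheorem{example}{Example}
\theoremstyle{remark}
  \newtheorem{rem}{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\on{ad}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Res}{\on{Res}}

\title[Classification of integrable $\sigma$-models]{Lax connections, Courant algebroids, and classification of integrable $\sigma$-models}
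\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every integrable 2-dimensional $\sigma$-model with a simple Lax algebra is, near a generic point, a Poisson--Lie dressing coset of a loop group. It is given by an algebraic curve, a meromorphic 1-form and boundary conditions, as in 4-dimensional Chern--Simons theory.
\end{abstract}
\maketitle

\section{Introduction}
A Riemannian metric $g$ and a closed 3-form $H$ on a manifold $M$ define a 2-dimensional $\sigma$-model with the action
$$S(f)=\int_\Sigma g(\partial_+f,\partial_-f)+\int_Yf^*H\qquad(f:\Sigma\to M,\ \partial Y=\Sigma).$$
For some very special pairs $(g,H)$ the field equations are equivalent to the flatness of a 1-parameter family of connections
\begin{equation}\label{L}
L(z)=A^+(z)(\partial_+f)\,dx^++A^-(z)(\partial_-f)\,dx^-,
\end{equation}
where $A^\pm(z)$ are 1-forms on $M$ with values in a Lie algebra $\g$. If, in addition, the traces of the monodromies of $L(z)$ Poisson commute, the model is called integrable. It is an old problem to determine all such pairs $(g,H)$.

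There are two general constructions. The first comes from Poisson--Lie T-duality \cite{ks,ks-dress}. The target is a double coset space of a group $D$ whose Lie algebra has an invariant inner product, and $(g,H)$ is encoded in a fixed subspace of this Lie algebra. In terms of Courant algebroids the generalized metric is constant, the property that \v Severa and Valach \cite{sv} used to reduce the 1-loop renormalization group flow of Poisson--Lie models to an ordinary differential equation. Many integrable models are of this type \cite{k,s-int,lv}. The second construction, due to Costello and Yamazaki \cite{cy}, is 4-dimensional Chern--Simons theory. It starts with an algebraic curve $C$, a meromorphic 1-form $\omega$, and boundary conditions at the zeros and poles of $\omega$. It produces a $\sigma$-model with a Lax connection, whose target is a moduli space of bundles on $C$ (see also \cite{d,bsv}).

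In this paper we prove a converse. We assume that $\g_\C$ is simple, that $z$ ranges over an arbitrarily small interval, and that neither the dependence on $z$ nor a part of $\g$ can be gauged away (Definition \ref{def:int}). We assume nothing about the poles of $L(z)$, about the form of its Poisson brackets, or about symmetries of $M$. We show (Theorem \ref{thm:main}) that the interval then lies on a compact curve $C$ with
$$\on{genus}(C)\leq 1+\dim M/\dim\g,$$
that $C$ carries a 1-form $\omega$ and boundary conditions at finitely many points, and that $M$ is, near a generic point, the corresponding moduli space of bundles. This space is a double coset space of the loop group, and
$$g=\Res\omega\,\kappa(B^+,B^+),\qquad H=\Res\omega\,\mathrm{CS}(B^+),$$
where $\kappa$ is the Killing form and $B^+$ is a gauge transform of $A^+$. The two constructions thus become one if $D$ is allowed to be a loop group, and with general boundary conditions it gives all these models. In particular, each of them is determined by finitely many parameters.

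The result is an analogue for $\sigma$-models of the theorem of Belavin and Drinfeld \cite{bd} that non-degenerate solutions of the classical Yang--Baxter equation are rational, trigonometric or elliptic. Higher genus occurs because our $r$-matrix depends on a point of $M$. The closest earlier work is that of Vicedo \cite{v1,v2}, who identified field theories having a standard field-independent $r$-matrix and a rational twist function with affine Gaudin models, and related those to 4-dimensional Chern--Simons theory. There the curve, the $r$-matrix and $\omega$ are part of the input. The equations for $A^\pm$ on a general target were written down by Mohammedi \cite{m}. The principle that commuting traces force an $r$-matrix is due to Babelon and Viallet \cite{bv}, and we recover the curve by a method of Ostapenko \cite{o} and Abedin \cite{a}.

\section{Courant algebroids and Lax connections}
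All data are real-analytic, $M$ is connected, and $n=\dim M$. We denote by $e_k$ a local orthonormal frame, and we sum over $k$ whenever it is repeated.

The exact Courant algebroid given by $H$ is $E=(T\oplus T^*)M$, with the anchor $\rho(X,\alpha)=X$ and with
\begin{align*}
\la(X,\alpha),(Y,\beta)\ra&=\alpha(Y)+\beta(X),\\
\lb(X,\alpha),(Y,\beta)\rb&=([X,Y],L_X\beta-i_Yd\alpha+H(X,Y,\cdot)).
\end{align*}
The generalized metric is the splitting $E=V_+\oplus V_-$, where $V_\pm$ consists of the vectors $X_\pm=(X,\pm g(X,\cdot))$. Let $H(X,Y)$ be the vector dual to $H(X,Y,\cdot)$, and let $\nabla^\pm$ be the metric connections with torsion $\pm H(X,Y)$. Then (see \cite[Proposition 2]{sv})
\begin{equation}\label{bismut}
\lb X_+,Y_-\rb=(\nabla^-_XY)_--(\nabla^+_YX)_+,
\end{equation}
and the field equation of the $\sigma$-model is $\nabla^+_{\partial_-}\partial_+f=0$.

Let $\lf$ be a Lie algebra. A pair $A^\pm\in\Omega^1(M,\lf)$ is the same as a section $A\in\Gamma(E\otimes\lf)$, via $A^\pm(X)=\la A,X_\pm\ra$. We write $D^\pm=d+A^\pm$ for the covariant derivatives and $F^\pm$ for their curvatures, and we set
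$$\psi=A^+-A^-,\qquad\psi_k=\psi(e_k).$$
On tangent indices, $D^\pm$ will act via $\nabla^\mp$.

\begin{defn}
The section $A$ is a \emph{Lax connection} if
\begin{equation}\label{lax}
\la\lb A,X_+\rb,Y_-\ra=[A^+(X),A^-(Y)]\qquad\text{for all }X,Y.
\end{equation}
\end{defn}

\begin{prop}\label{prop:lax}
Equation \eqref{lax} is equivalent to
\begin{equation}\label{lax2}
(\nabla^-_XA^-)(Y)-(\nabla^+_YA^+)(X)+[A^+(X),A^-(Y)]=0.
\end{equation}
Equation \eqref{lax2} implies that the curvature of \eqref{L} is $-\psi(\nabla^+_{\partial_-}\partial_+f)\,dx^+dx^-$, and that
\begin{gather}
(D^-_Y\psi)(X)=F^-(X,Y),\qquad(D^+_X\psi)(Y)=F^+(X,Y),\label{Dpsi}\\
F^+(X,Y)+F^-(X,Y)=\psi(H(X,Y))+[\psi(X),\psi(Y)].\label{FF}
\end{gather}
\end{prop}
\begin{proof}
The axioms of a Courant algebroid give
$$\la\lb A,X_+\rb,Y_-\ra=YA^+(X)-XA^-(Y)+\la A,\lb X_+,Y_-\rb\ra,$$
so the first claim follows from \eqref{bismut}. The curvature of \eqref{L} is the left-hand side of \eqref{lax2}, evaluated on $(\partial_+f,\partial_-f)$, minus $\psi(\nabla^+_{\partial_-}\partial_+f)$. To get \eqref{Dpsi}, substitute $A^+=A^-+\psi$ or $A^-=A^+-\psi$ in \eqref{lax2}. Finally \eqref{FF} follows from \eqref{Dpsi}, since
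$$(D^+_X\psi-D^-_X\psi)(Y)=\psi(H(X,Y))+[\psi(X),\psi(Y)].\qedhere$$
\end{proof}

Thus $A$ is a Lax connection iff \eqref{L} is flat for all solutions $f$.

An \emph{$E$-path} is a smooth path $u(\sigma)$ in $E$ such that $\rho(u)$ is the velocity of its projection to $M$. The phase space of the $\sigma$-model is the space of $E$-loops. For a loop $s(\sigma)$ of sections of $E$ let $J_s(u)=\oint\la s,u\ra\,d\sigma$. By \cite{as}, up to an overall sign,
\begin{equation}\label{current}
\{J_s,J_{s'}\}(u)=\oint\bigl(\la\lb s,s'\rb,u\ra+\la\partial_\sigma s,s'\ra\bigr)\,d\sigma.
\end{equation}

From now on $\g$ is a real Lie algebra such that $\g_\C$ is simple, $\kappa$ is its Killing form, and $t\in\g\otimes\g$ is the inverse of $\kappa$. For a $\g$-valued $A$ and an $E$-loop $u$, let $T\in\on{Aut}\g$ be the monodromy of $\partial_\sigma+\ad\la A,u\ra$, and let $Q_A(u)=\on{Tr}T$. This is the trace of the monodromy of \eqref{L} in the adjoint representation.

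\begin{defn}\label{def:int}
The $\sigma$-model is \emph{integrable} with the Lax algebra $\g$ if there is a family $A(z)$ of $\g$-valued Lax connections, with $z$ in an open interval $I\subset\R$, such that
\begin{itemize}
\item[(I1)] at some point $x\in M$ the maps $\psi(z):T_xM\to\g$ have no common kernel,
\item[(I2)] for some $z,w\in I$, the values of $\psi(z)\oplus\psi(w)$ and of $F^-(z)\oplus F^-(w)$ at some point of $M$ generate the Lie algebra $\g\oplus\g$,
\item[(I3)] $\{Q_{A(z)},Q_{A(w)}\}=0$ for all $z,w\in I$.
\end{itemize}
\end{defn}

Condition (I1) says that flatness implies the field equations. Condition (I2) excludes families that can be gauged into a proper subalgebra of $\g$, or gauged to be independent of $z$. By analyticity both hold on a dense open subset of $M$, whose points we call \emph{generic}. At such a point (I2) holds for a dense open set of pairs $(z,w)$, and we call these generic as well.

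A subalgebra of $\g^N$ which surjects onto every pair of factors is all of $\g^N$. Indeed, it contains elements with an arbitrary $i$-th component and zero $j$-th component, and iterated brackets of such elements span the $i$-th factor. Hence, at a generic point of $M$,
\begin{equation}\label{gen}
\textstyle\bigoplus_i\psi(z_i)\text{ and }\bigoplus_iF^-(z_i)\text{ generate }\g^N\text{ for generic }z_1,\dots,z_N.
\end{equation}

\begin{example}\label{ex:pcm}
The principal chiral model has $M=G$ compact, $H=0$ and $g=-\kappa(j,j)$, where $j$ is the Maurer--Cartan form. It is integrable, with $A^\pm(z)=j/(1\mp z)$.
\end{example}

\section{The $r$-matrix}
Let $A$ and $A'$ be $\g$-valued Lax connections. On functions $M\to\g\otimes\g$ we have the operators
$$D_u=\rho(u)+\ad\la A,u\ra\otimes1+1\otimes\ad\la A',u\ra\qquad(u\in E),$$
so that $D_{X_\pm}=D^\pm_X$. Let us define a linear map $K:E\to\g\otimes\g$ by
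$$K(X_+)=F^+(X,e_k)\otimes\psi'_k,\qquad K(X_-)=\psi_k\otimes F'^-(e_k,X).$$

\begin{defn}
An \emph{$r$-matrix} for $(A,A')$ is a function $r:M\to\g\otimes\g$ such that
\begin{equation}\label{req}
D_ur=K(u)\qquad\text{for all }u\in E.
\end{equation}
\end{defn}

If we set $r_+=r$ and $r_-=r-\psi_k\otimes\psi'_k$ then, by \eqref{Dpsi}, Equation \eqref{req} becomes
\begin{equation}\label{rpm}
D^\pm_Xr_\pm=F^\pm(X,e_k)\otimes\psi'_k.
\end{equation}

Along an $E$-path, \eqref{req} is an inhomogeneous linear ordinary differential equation. Its monodromy along an $E$-loop is an affine map $r\mapsto(T\otimes T')r+b$.

\begin{prop}\label{prop:poisson}
With $\mu_T(y)=\on{Tr}(T\ad y)$ we have
$$\{Q_A,Q_{A'}\}=\tfrac12(\mu_T\otimes\mu_{T'})(b).$$
In particular, if an $r$-matrix exists then $\{Q_A,Q_{A'}\}=0$.
\end{prop}
\begin{proof}
We have $\rho(A)=\frac12\psi_ke_k$ and $A'=A'^-+\frac12\psi'_k(e_k)_+$, where $A'^-$ is seen as a section of $T^*M\subset E$. Let $U=\psi_k\otimes A'^-(e_k)$. From \eqref{lax} and $\lb A,A'^-\rb=L_{\rho(A)}A'^-$ we get
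\begin{align*}
2\la\lb A,A'\rb,X_-\ra&=\psi_k\otimes dA'^-(e_k,X)+XU+[A^+(e_k),A^-(X)]\otimes\psi'_k,\\
2\la A,A'\ra&=U+A^+(e_k)\otimes\psi'_k.
\end{align*}
This proves, for $u=X_-$, the identity
\begin{equation}\label{AA}
2\la\lb A,A'\rb,u\ra+2(\ad\la A,u\ra\otimes1)\la A,A'\ra=K(u)+D_uU.
\end{equation}
For $u=X_+$ we use $A'=A'^++\frac12\psi'_k(e_k)_-$. The same calculation shows that the left-hand side of \eqref{AA} is $\psi_k\otimes F'^+(e_k,X)+D^+_X(U+\psi_k\otimes\psi'_k)$, and by \eqref{Dpsi} this is again the right-hand side.

Now let $u$ be an $E$-loop. Let $\mu(\sigma)\in\g^*$ be the parallel transport of $\mu_T$, i.e.\ $\partial_\sigma\mu=\mu\circ\ad\la A,u\ra$. It is periodic, as $\mu_T$ is $T$-invariant. The differential of $Q_A$ at $u$ is that of $-J_s$ with $s(\sigma)=\mu(\sigma)(A)$, and similarly for $A'$. By \eqref{current} and \eqref{AA},
$$2\{Q_A,Q_{A'}\}=\oint(\mu\otimes\mu')(K(u)+D_uU)\,d\sigma.$$
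The second term is a total derivative, and the integral of the first one is $(\mu_T\otimes\mu_{T'})(b)$. If $K=Dr$ then the first term is a total derivative too.
\end{proof}

We write $r^{21}$ for $r$ with its tensor factors exchanged.

\begin{thm}\label{thm:r}
Suppose that $A(z)$ satisfies \textup{(I3)}, and that \textup{(I2)} holds at $x_0\in M$. Then there is $z_0\in I$ such that, near $x_0$ and for $z\neq w$ near $z_0$, the pair $(A(z),A(w))$ has an $r$-matrix of the form
\begin{equation}\label{pole}
r(z,w)=\frac{v(w)\,t}{z-w}+(\text{analytic in }x,z,w),
\end{equation}
where $v$ is analytic and independent of $x$. It satisfies
\begin{equation}\label{unit}
r_-(z,w)=-r_+(w,z)^{21}.
\end{equation}
\end{thm}
\begin{proof}
We replace $M$ by a small ball around $x_0$ and fix a generic pair $(z,w)$. The affine monodromies along the $E$-loops based at $x_0$ and vanishing near their base point form a group. Let $\Gamma$ be its Zariski closure in $(G_\C\times G_\C)\ltimes(\g\otimes\g)_\C$, where $G_\C$ is the adjoint group.

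The Lie algebra of the image of $\Gamma$ in $G_\C\times G_\C$ contains the values of $\psi(z)\oplus\psi(w)$ at $x_0$, as we see from the loops in $T^*_{x_0}M$. It also contains those of $F^-(z)\oplus F^-(w)$, as the loops in $V_-$ give the holonomy of $A^-$. By (I2) the image is all of $G_\C\times G_\C$. Therefore $\Gamma\cap(\g\otimes\g)_\C$ is a submodule of an irreducible module. By (I3) and Proposition \ref{prop:poisson} the non-zero polynomial $(\mu_T\otimes\mu_{T'})(b)$ vanishes on $\Gamma$, so this submodule is $0$.

Hence $\Gamma\cong G_\C\times G_\C$ is semisimple and its affine action has a fixed point. The fixed point is unique, and thus real. Transporting it along $E$-paths we get a unique $r$-matrix $r(z,w)$. By \eqref{Dpsi}, $\psi_k(z)\otimes\psi_k(w)-r(w,z)^{21}$ is also an $r$-matrix, and this gives \eqref{unit}.

Equation \eqref{req} prescribes the action on $r$ of $D^+-D^-$ and of the curvature of $D^-$, i.e.\ of $\psi(z)\oplus\psi(w)$ and $F^-(z)\oplus F^-(w)$. At $x_0$ this is a system of linear equations for $r$, analytic in $(z,w)$, with a unique solution for generic $(z,w)$. By Cramer's rule there is an analytic $\delta(z,w)\not\equiv0$ such that $\delta r$ is analytic at $x=x_0$. Solving \eqref{req} along rays, we see that it is analytic in $(x,z,w)$. We choose $z_0$ so that, near $(z_0,z_0)$, $\delta$ is a power of $z-w$ times a non-vanishing function.

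If $r$ has no pole on the diagonal, \eqref{pole} holds with $v=0$. Otherwise
$$r=(z-w)^{-m}\bigl(r_0(w)+(z-w)r_1(w)+\cdots\bigr),\qquad m\geq1,\quad r_0\not\equiv0.$$
Let $D$ be given by the pair $(A(w),A(w))$. As $K$ has no pole, $Dr_0=0$. By \eqref{gen} with $N=1$, $r_0$ is $\g$-invariant, and so $r_0=v(w)t$ with $v$ independent of $x$. If $m\geq2$ then the next order of \eqref{req} reads
$$Dr_1+v\,[\partial_wA\otimes1,t]=0.$$
We apply the bracket $\g\otimes\g\to\g$. Where $v\neq0$ we get $\partial_wA^\pm=D^\pm y$ for a $\g$-valued function $y$, and thus $\partial_w\psi=[\psi,y]$ and $\partial_wF^-=[F^-,y]$. The values of $(\psi,F^-)$ at $x_0$ for any two nearby parameters are then related by an automorphism of $\g$. This contradicts the density of generic pairs, so $m=1$.
\end{proof}

\begin{example}
For the principal chiral model
$$r(z,w)=\frac{-2zw\,t}{(1-z)(1+w)(z-w)},\qquad\frac{dz}{v(z)}=\frac{z^2-1}{2z^2}\,dz.$$
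\end{example}

\begin{rem}
Equations \eqref{current}, \eqref{req} and \eqref{AA} say that the Lax operator has Maillet's Poisson brackets \cite{ma} with the field-dependent matrix $(r+U)/2$. Its gauge-covariant part is $r$, and $1/v$ is the twist function.
\end{rem}

\section{Yang--Baxter equation}
Let $\dd$ be a Lie algebra with a non-degenerate invariant symmetric pairing, and let $\lf=\lf^\perp$ be a Lie subalgebra. Let $A$ be an $\lf$-valued Lax connection. For $\xi\in\dd/\lf$ we set
$$\xi^\sharp=\la\xi,\psi_k\ra\,e_k\in TM.$$

\begin{defn}
An \emph{$r$-splitting} is a pair of linear right inverses $s_\pm:\dd/\lf\to\dd$ of the projection, depending on $x\in M$, such that
\begin{equation}\label{split}
\la s_+\xi,s_-\eta\ra=0,\qquad s_+\xi-s_-\xi=\psi(\xi^\sharp),\qquad(D^\pm_Xs_\pm)\xi=F^\pm(X,\xi^\sharp).
\end{equation}
\end{defn}

Let $W_\pm$ be the image of $s_\pm$, and let $\kk=W_+\cap W_-$. Since $W_\pm$ are orthogonal complements of each other and $\la s_+\xi,s_+\eta\ra=g(\xi^\sharp,\eta^\sharp)$, we have
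$$W_\mp=W_\pm^\perp,\qquad\kk=\{s_\pm\xi:\xi^\sharp=0\}.$$
(The first equality holds because $W_\pm^\perp\cap\lf=(W_\pm+\lf)^\perp=0$.) We shall need two examples.

\begin{example}\label{ex:finite}
Suppose that $v=0$ in \eqref{pole}. Let $\lf=\g^N$, $A=\bigoplus_iA(z_i)$ and $\dd=\lf\ltimes\lf^*$. Let $r_\pm\in\lf\otimes\lf$ have the components $r_\pm(z_i,z_j)$. By \eqref{rpm} and \eqref{unit},
$$s_\pm\xi=\xi+(1\otimes\xi)r_\pm\qquad(\xi\in\lf^*)$$
is an $r$-splitting.
\end{example}

\begin{example}\label{ex:loop}
For a small $\epsilon>0$ let $\dd=L\g$ be the Banach Lie algebra of the series $\sum_{m\in\mathbb Z}\xi_mz^m$ with $\xi_m\in\g$ and $\sum|\xi_m|\epsilon^m<\infty$. We see them as loops on the circle $|z|=\epsilon$. Let
$$\la\xi,\eta\ra=\Res\kappa(\xi,\eta)\,dz,$$
and let $\lf=L^+\g$ consist of the power series. A family $A(z)$, defined near $z=0$, is an $\lf$-valued Lax connection.

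For $y\in\g$ and $w\in(-\epsilon,\epsilon)$ let $y_w\in\dd/\lf$ be the class of $y/(z-w)$. These classes span a dense subspace, and for $\lambda\in\lf$
$$\la y_w,\lambda\ra=\kappa(y,\lambda(w)),\qquad[\lambda,y_w]=[\lambda(w),y]_w.$$
Consequently the formula
$$(s_\pm y_w)(z)=\bigl(1\otimes\kappa(y,\cdot)\bigr)\,r_\pm(z,w)$$
translates \eqref{split} to \eqref{rpm} and \eqref{unit}. A bounded $r$-splitting thus gives an $r$-matrix \eqref{pole} with $v=1$, and conversely such an $r$-matrix gives, for small $\epsilon$, a bounded $r$-splitting.
\end{example}

\begin{thm}\label{thm:YB}
For any $r$-splitting the expression
\begin{align*}
\cY(\xi,\eta,\zeta):={}&\la s_+\xi,[s_-\eta,s_-\zeta]-F^-(\eta^\sharp,\zeta^\sharp)\ra\\
={}&\la s_-\eta,[s_+\zeta,s_+\xi]-F^+(\zeta^\sharp,\xi^\sharp)\ra
\end{align*}
is a trilinear form on $\dd/\lf$ satisfying $D^+\cY=D^-\cY=0$.
\end{thm}
Both the equality of the two lines and the vanishing of the derivatives are checked in Appendix \ref{appendix}.

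It follows that $\cY$ is annihilated by the values of $\psi$ and $F^-$. In Example \ref{ex:loop}, let us evaluate $\cY$ on classes with poles at three points $w_1,w_2,w_3$. In Example \ref{ex:finite}, let us evaluate it on three summands of $\lf^*$. In both cases we get a trilinear form on $\g$ depending continuously on three points of $I$. For generic triples it is $\g^3$-invariant by \eqref{gen}, and so it vanishes for all triples.

Hence in both examples $\cY=0$ near a generic point of $M$. This is the Yang--Baxter equation
\begin{equation}\label{YB}
[s_\pm\xi,s_\pm\eta]-F^\pm(\xi^\sharp,\eta^\sharp)\in W_\pm.
\end{equation}
For $\xi^\sharp=0$ it gives
\begin{equation}\label{norm}
[\kk,W_\pm]\subset W_\pm,
\end{equation}
so $\kk$ is a Lie subalgebra. We can now show that Example \ref{ex:finite} never occurs.

\begin{thm}\label{thm:v}
At a generic point of an integrable $\sigma$-model, the function $v$ in \eqref{pole} is not identically zero.
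\end{thm}
\begin{proof}
Suppose that $v=0$. We use Example \ref{ex:finite} at the point $x_0$, with $N>n+n^2$, and with generic $z_i$'s such that $\psi:T_{x_0}M\to\lf$ is injective. Then $\xi\mapsto\xi^\sharp$ is surjective, and $\kk$ has codimension $n$ in $W_+$. Let $\pi:\dd\to\lf$ be the projection, which is a Lie algebra morphism.

As a bilinear form on $\lf^*$, $r$ satisfies $r(\xi,\eta)+r(\eta,\xi)=g(\xi^\sharp,\eta^\sharp)$. If $\xi$ is in its left or right kernel then $\xi^\sharp=0$, because $g$ is positive definite. The two kernels thus coincide, which means that $\pi(W_+)=\pi(W_-)=:\sfr$. By \eqref{norm} we have $[W_+,W_-]\subset\kk^\perp=W_++W_-$, so $\sfr$ is a Lie subalgebra. It contains the values of $\psi$ by \eqref{split} and those of $F^-$ by \eqref{YB}. Thus $\sfr=\lf$ by \eqref{gen}.

The map $\pi:W_+\to\lf$ is therefore bijective, and $\kk$ is the graph of a 1-cocycle $\lambda:\sfr_0\to\lf^*$ on a subalgebra $\sfr_0\subset\lf$ of codimension $n$. The cocycle is injective, as $\kk\cap\lf=0$.

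The kernel of the action of $\sfr_0$ on $\lf/\sfr_0$ has codimension at most $n+n^2<N$ in $\lf=\g^N$, so it projects onto some factor $\g_i$. Its bracket with $\lf$ lies in $\sfr_0$, and hence $\g_i=[\g_i,\g_i]\subset\sfr_0$. By Whitehead's lemma there is $\lambda_0\in\lf^*$ such that $\lambda(y)=\ad^*_y\lambda_0$ for all $y\in\g_i$. But every element of $\g_i^*\cong\g_i$ has a non-zero stabilizer, so $\lambda$ is not injective. This is a contradiction.
\end{proof}

\section{Spectral data}
\begin{defn}\label{def:datum}
A \emph{spectral datum} consists of
\begin{itemize}
\item a compact connected Riemann surface $C$ with a meromorphic 1-form $\omega\neq0$,
\item a holomorphic vector bundle $\cA\to C$ with a fibrewise Lie bracket,
\item a finite set $P\subset C$, containing the zeros and poles of $\omega$, outside of which the fibres of $\cA$ are isomorphic to $\g_\C$,
\item \emph{boundary conditions}, i.e.\ lattices $\w_\pm\subset\cA_P$ such that
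$$\w_-=\w_+^\perp,\qquad[\w_+\cap\w_-,\w_\pm]\subset\w_\pm,$$
\item a real structure on these data, a real point $p\in C\setminus P$, and a real trivialization of $\cA$ near $p$ with the real fibre $\g$.
\end{itemize}
Here $\cA_P$ is the direct sum of the spaces of formal Laurent sections of $\cA$ at the points of $P$, with the pairing $\sum_{q\in P}\Res_q\omega\,\kappa$. A \emph{lattice} is a complex subspace which, for some $N$, contains all the sections vanishing to order $N$ and contains no section with a pole of order greater than $N$.
\end{defn}

\begin{example}
Let $\zeta$ be a local coordinate. At a simple zero of $\omega$ we can take $\w_+=\zeta^{-1}\g_\C[[\zeta]]$ and $\w_-=\g_\C[[\zeta]]$, or vice versa. At a double pole we can take $\w_\pm=\zeta\g_\C[[\zeta]]$. These boundary conditions are used in \cite{cy,d}, and for $C=\mathbb P^1$ and $\omega=(z^2-1)dz/2z^2$ they give Example \ref{ex:pcm}. More generally, at the poles $\w_+=\w_-$ can be given by any Lagrangian subalgebra of the Lie algebra of jets along the polar divisor \cite{bsv}. Different choices of this subalgebra lead to Poisson--Lie T-duality \cite{lv}.
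\end{example}

Let $z$ be the coordinate centred at $p$ with $\omega=dz$. Let $L\g\supset L^+\g$ be as in Example \ref{ex:loop}, and let $LG\supset L^+G$ be the corresponding groups. We define $W_\pm\subset L\g$ to be the space of the loops which extend to a section of $\cA$ over the exterior of the disc $|z|<\epsilon$, holomorphic outside $P$, and meromorphic at $P$ with the expansion in $\w_\pm$.

These subspaces are closed by the maximum principle, and mutually orthogonal by the residue theor0em. Their intersection $\kk$ satisfies \eqref{norm}.

\begin{defn}
Suppose that $\la,\ra$ is positive semidefinite on $W_+$. A \emph{chart} is a map $\gamma:M\to LG$ such that, with $\lf_x=\Ad_{\gamma(x)}L^+\g$, for every $x\in M$ we have $L\g=W_\pm\oplus\lf_x$ and the map
$$d\gamma\,\gamma^{-1}:T_xM\to L\g/(\kk+\lf_x)$$
is bijective.
\end{defn}

In other words, a chart is a local parametrization of $\mathcal K\backslash LG/L^+G$, where $\mathcal K$ is the group generated by $\kk$. This is the moduli space of the bundles obtained from $\cA$ by regluing the disc, and it is a dressing coset in the sense of \cite{ks-dress} (cf.\ \cite[Remark 2]{s-int}). The following is the construction of \cite{ks-dress,cy}. We give a proof since our boundary conditions are more general.

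\begin{prop}\label{prop:model}
Given a chart, let $A^\pm\in\Omega^1(M,L^+\g)$ be the unique 1-forms such that
$$B^\pm:=\Ad_\gamma A^\pm-d\gamma\,\gamma^{-1}$$
takes values in $W_\pm$. Then
\begin{equation}\label{gH}
g=\la B^+,B^+\ra,\qquad H=\mathrm{CS}(B^+)=\la B^+\wedge dB^+\ra+\tfrac13\la B^+\wedge[B^+\wedge B^+]\ra
\end{equation}
are a Riemannian metric and a closed 3-form, and $A(z)$, $z\in(-\epsilon,\epsilon)$, is a family of Lax connections satisfying \textup{(I1)} and \textup{(I3)}.
\end{prop}
\begin{proof}
We work in the gauge of $B^\pm$. In this gauge $W_\pm$ are constant, while $\psi=B^+-B^-$ and $F^\pm$ take values in the Lagrangian subalgebra $\lf_x$.

As before $W_\mp=W_\pm^\perp$. The maps $B^\pm:T_xM\to W_\pm/\kk$ are bijective. Hence $g$ is positive definite, $\kk^\perp=W_++W_-$, and $\psi:T_xM\to\lf_x\cap\kk^\perp$ is bijective. In particular (I1) holds. As $\la\psi,\psi\ra=0$, we also have $g=-\la B^-,B^-\ra$.

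In local coordinates, consider
$$\partial_iB^-_j-\partial_jB^+_i+[B^+_i,B^-_j].$$
It lies in $\lf_x$ by gauge covariance and in $\kk^\perp$ by \eqref{norm}. It is therefore equal to $-\psi(\Gamma_{ij})$ for a unique vector $\Gamma_{ij}$, and \eqref{lax2} holds for the connections defined by $\nabla^-_i\partial_j=\nabla^+_j\partial_i=\Gamma_{ij}$. Pairing \eqref{lax2} with $B^+(X)$ and with $B^-(Y)$, we get $\nabla^\pm g=0$. Thus $\nabla^\pm$ are the metric connections with torsion $\pm H$ for some 3-form $H$, and \eqref{FF} holds.

To find $H$, let $c_{++-}=\la[B^+(X),B^+(Y)],B^-(Z)\ra$, and similarly for other signs. As $\la F^\pm,\psi\ra=0$ and $\la dB^\pm,B^\mp\ra=0$, we have
$$\la F^+(X,Y),B^+(Z)\ra=c_{++-},\qquad\la F^-(X,Y),B^+(Z)\ra=c_{--+}.$$
Pairing \eqref{FF} with $B^+(Z)$ now gives
$$H(X,Y,Z)=c_{++-}+c_{+-+}+c_{-++}-c_{+++}=\mathrm{CS}(B^+)(X,Y,Z).$$
It follows that $dH=\la F^+\wedge F^+\ra=0$.

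Finally let $s_\pm:L\g/\lf_x\to L\g$ be the splittings with the images $W_\pm$. If $\xi$ is the class of $B^+(X)+k$ with $k\in\kk$, then $\xi^\sharp=X$ and $s_\pm\xi=B^\pm(X)+k$. This gives the first two equations of \eqref{split}. For the third one we use \eqref{norm}:
$$\la(D^\pm_Xs_\pm)\xi,s_\mp\eta\ra=\la[B^\pm(X),B^\pm(\xi^\sharp)],s_\mp\eta\ra=\la F^\pm(X,\xi^\sharp),s_\mp\eta\ra.$$
Now (I3) follows from Example \ref{ex:loop} and Proposition \ref{prop:poisson}.
\end{proof}

The curve can be recovered from $W_\pm$. For a Lie subalgebra of $\g((z))$ this idea is due to Ostapenko \cite{o}, and it was developed for $r$-matrices by Abedin \cite{a}.

\begin{prop}\label{prop:curve}
Let $W_\pm^\circ\subset\g((z))$ be mutually orthogonal spaces of convergent Laurent series, both complementary to $\g[[z]]$. Suppose that $\kk^\circ=W_+^\circ\cap W_-^\circ$ has codimension $n<\infty$ in both, and that $[\kk^\circ,W^\circ_\pm]\subset W^\circ_\pm$.

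Then there is a spectral datum for which $W_\pm^\circ$ is the space of the elements of $W_\pm$ that are meromorphic at $p$. It satisfies
$$(\on{genus}(C)-1)\dim\g\leq n.$$
\end{prop}
\begin{proof}
We complexify all the spaces without changing the notation. Complex conjugation will give the real structure.

Let us first find $C$. Let $J\subset\on{End}(\g)((z))$ be the associative algebra generated by $\ad\kk^\circ$. For all large $m$, every $yz^{-m}$ with $0\neq y\in\g$ is the leading term of an element of $\kk^\circ$. Since $\ad\g$ generates $\on{End}\g$, the same is true for $J$ and $\on{End}\g$. By Formanek's theorem \cite{f} and polarization, there is a multilinear non-commutative polynomial whose values on $\on{End}\g$ are scalar and not all zero. Evaluating it on $J$, we see that $J$ contains scalar series with poles of all large orders.

Let $R\subset\C((z))$ be the ring spanned by $1$ and by the scalars in $J$. Then $\kk^\circ$ and $W_\pm^\circ$ are $R$-modules. We have $R\cap z\C[[z]]=0$, as otherwise $\kk^\circ$ would meet $\g[[z]]$. Let $\phi\in R$ have a pole of order $d>0$. Comparing the leading terms, we see that $R$ and $\kk^\circ$ are free $\C[\phi]$-modules of rank $d$ and $d\dim\g$.

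The fraction field of $R$ thus has degree $d$ over $\C(\phi)$, and it is the function field of a smooth projective curve $C$. The order in $z$ is a valuation onto $\mathbb Z$, so it defines a point $p\in C$ at which $z$ is a local coordinate. As $\phi$ has degree $d$, its only pole is $p$. Hence $R$ is a subring of finite codimension in the ring $\cO$ of regular functions on $C\setminus\{p\}$.

The Lie algebra $\Lambda=\cO\kk^\circ$ is a finitely generated torsion-free $\cO$-module of rank $\dim\g$, and it spans $\g((z))$ over $\C((z))$. Together with $\g[[z]]$ it defines a vector bundle $\cA$ on $C$ with a Lie bracket, trivialized near $p$. The fibres with a non-degenerate Killing form are isomorphic to $\g$, since semisimple Lie algebras are rigid. The $R$-modules $\Lambda/\kk^\circ$ and $W_\pm^\circ/\kk^\circ$ are finite-dimensional, so there is $0\neq h\in R$ such that
\begin{equation}\label{between}
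h\Lambda\subset\kk^\circ\subset W_\pm^\circ\subset h^{-1}\Lambda.
\end{equation}

Next we find $\omega$. As $\kk^\circ$ is isotropic, the functional $\chi\mapsto\Res\chi\,dz$ on $\C((z))$ vanishes on the non-zero ideal $h^2\kappa(\Lambda,\Lambda)\subset\cO$. It also vanishes on $\C[[z]]$. If $\Delta$ is the divisor of that ideal, it is thus a functional on $H^1(C,\cO_C(-\Delta))$. By Serre duality, $dz$ is the expansion at $p$ of a meromorphic 1-form $\omega$.

Let $P\not\ni p$ be a real finite set containing the zeros of $h$, the zeros and poles of $\omega$, and the points where the Killing form degenerates. Let $\w_\pm$ be the closure of $W^\circ_\pm$ in $\cA_P$. The curve $C\setminus\{p\}$ is affine, so any finite jet at $P$ is the jet of a meromorphic section regular outside $P\cup\{p\}$. By \eqref{between}, $\w_\pm$ are therefore lattices, $W_\pm^\circ$ is the space of all such sections with the expansion in $\w_\pm$, and $\w_+\cap\w_-$ is the closure of $\kk^\circ$. This gives $[\w_+\cap\w_-,\w_\pm]\subset\w_\pm$.

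By the residue theorem, such a section has its expansion in the lattice $\w_+^\perp$ iff it is orthogonal to $W_+^\circ$, i.e.\ iff it lies in $W_-^\circ$. Thus $\w_+^\perp=\w_-$.

Finally, the Killing form is a generically bijective map $\cA\to\cA^*$, so $\deg\cA\leq0$. The cohomology of $\cA$ is computed by $\Lambda\to\g((z))/\g[[z]]$, and the Riemann--Roch theorem gives
$$-n\leq-n+\dim(\Lambda/\kk^\circ)=\chi(\cA)\leq(1-\on{genus}(C))\dim\g.\qedhere$$
\end{proof}

\section{Integrable $\sigma$-models are dressing cosets of loop groups}

\begin{thm}\label{thm:main}
Let $(M,g,H)$ be an integrable $\sigma$-model with Lax connections $A(z)$, and let $x_0\in M$ be a generic point. Then there are a spectral datum with
$$\on{genus}(C)\leq1+\dim M/\dim\g$$
and a chart $\gamma$ on a neighbourhood of $x_0$, with $\gamma(x_0)=1$, such that $g$ and $H$ are given by \eqref{gH}. After restricting $z$ to a subinterval and reparametrizing it, $A(z)$ is the family of Proposition \ref{prop:model}.

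Conversely, every chart of every spectral datum gives a $\sigma$-model satisfying \textup{(I1)} and \textup{(I3)}.
\end{thm}
\begin{proof}
The converse is Proposition \ref{prop:model}. For the direct statement we take the $r$-matrix of Theorem \ref{thm:r}. By Theorem \ref{thm:v} we can move $z_0$ so that $v(z_0)\neq0$. We then use $\int_{z_0}dz/v$ as the new parameter, so that $z_0=0$ and $v=1$.

On a ball around $x_0$, Example \ref{ex:loop} gives an $r$-splitting $s_\pm$ satisfying \eqref{YB} and \eqref{norm}. Let $W_\pm(x)$ be its images and $\kk(x)$ their intersection. By (I1) the map $\xi\mapsto\xi^\sharp$ is surjective, so $\kk(x)$ has codimension $n$ in $W_\pm(x)$.

Let $W_\pm^\circ\subset W_\pm(x_0)$ be the dense subspace of the series with a finite polar part. It does not depend on $\epsilon$. Proposition \ref{prop:curve} gives a spectral datum with the required genus, and we decrease $\epsilon$ so that its spaces $W_\pm$ are defined. They are closed, so they contain $W_\pm(x_0)$. Moreover $W_\pm\cap L^+\g=W^\circ_\pm\cap L^+\g=0$. Thus $W_\pm=W_\pm(x_0)$.

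It remains to find $\gamma$. Let $\xi$ be a 1-form with values in $L\g/L^+\g$ such that $\xi(X)^\sharp=X$. By \eqref{split} we can define an $L\g$-valued connection by
$$\theta=A^+-s_+\xi=A^--s_-\xi.$$
It preserves $W_\pm(x)$. Indeed, for any section $\eta$ we have, modulo $W_\pm(x)$,
$$(X+\ad\theta(X))(s_\pm\eta)\equiv F^\pm(X,\eta^\sharp)-[s_\pm\xi(X),s_\pm\eta]\equiv0$$
by \eqref{split} and \eqref{YB}. Let $\Omega$ be the curvature of $\theta$. From $A^\pm=\theta+s_\pm\xi$ we get, again modulo $W_\pm(x)$,
$$\Omega(X,Y)\equiv F^\pm(X,Y)-[s_\pm\xi(X),s_\pm\xi(Y)]\equiv0.$$
Hence $\Omega$ takes values in $\kk(x)$.

Let $\gamma$ be the solution of $\gamma^{-1}d\gamma=\theta$ along the rays from $x_0$, with $\gamma(x_0)=1$. As $\theta$ preserves $W_\pm(x)$, we have $\Ad_{\gamma(x)}W_\pm(x)=W_\pm$. The connection $\tilde\theta=\Ad_\gamma\theta-d\gamma\,\gamma^{-1}$ is in the radial gauge, so it is a radial integral of its curvature $\Ad_\gamma\Omega$. It therefore takes values in $\kk=\kk(x_0)$. Consequently
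$$B^\pm=\Ad_\gamma A^\pm-d\gamma\,\gamma^{-1}=\tilde\theta+\Ad_\gamma s_\pm\xi$$
takes values in $W_\pm$, the map $B^+:T_xM\to W_+/\kk$ is bijective, and $\la B^+,B^+\ra=g$.

This shows that $\gamma$ is a chart which gives $A$ and $g$. It also gives $H$: since $\psi$ is injective, \eqref{lax2} determines $\nabla^\pm$, and thus their torsion, in terms of $A$.
\end{proof}

The Lax connection, which was given only on an interval, thus extends meromorphically to the whole curve $C$, as a connection on the family of bundles glued by $\gamma(x)$. The twist form $dz/v$ extends to $\omega$. The map $X_\pm\mapsto B^\pm(X)$ identifies $E$ with the trivial bundle with the fibre $\kk^\perp/\kk$, and the generalized metric with the constant subspace $W_+/\kk$, just as in Poisson--Lie T-duality. If $\dim M<\dim\g$, and in particular if $M$ is a surface, then $C$ is rational or elliptic.

\begin{rem}
Without (I1) we get models with spectators. Let us restrict to an open set where (I2) holds and $\mathcal N=\bigcap_z\ker\psi(z)$ has constant rank. The distribution $\mathcal N^\perp$ is spanned by the vector fields $U=\mu(\psi_k(z))e_k$ with $\mu\in\g^*$. If $X\in\mathcal N$ then $D^+_Xr=D^-_Xr$ for the $r$-matrix of Theorem \ref{thm:r}, and \eqref{Dpsi} gives
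$$g([U,U'],X)=g(\nabla^+_UU'-\nabla^-_{U'}U,X)=(\mu\otimes\mu')\bigl(K(X_+)-K(X_-)\bigr)=0.$$
So $\mathcal N^\perp$ is tangent to a foliation. Equations \eqref{lax2} and \eqref{req} restrict to its leaves, because $\psi$ vanishes on normal vectors. So does (I2), because $F^-(X,Y)=-\psi(\nabla^+_YX)$ for $X\in\Gamma(\mathcal N)$. Theorem \ref{thm:main} thus describes the induced $g$ and $H$ on every leaf.
\end{rem}

\begin{rem}
Condition (I3) cannot be dropped. On the flat $\R^n$, $A^-=0$ together with any translation-invariant $A^+(z)$ is a Lax connection. One can satisfy (I1) and (I2) while making two of the functions $\kappa(\psi_i(z),\psi_j(z))$ algebraically independent. In Theorem \ref{thm:main} they are all meromorphic functions on $C$.
\end{rem}

\begin{rem}
Theorem \ref{thm:main} reduces the search for integrable $\sigma$-models to an algebraic problem about finite jets, namely to finding the boundary conditions $\w_\pm$. We have not tried to list them; the problem includes the classification of the Lagrangian subalgebras of $\g[\zeta]/\zeta^m$. We also leave open the case of a non-simple $\g$.
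\end{rem}

\appendix

\section{Proof of Theorem \ref{thm:YB}}\label{appendix}
Let $c(x,y,z)=\la[x,y],z\ra$, and let us abbreviate $D=D^-$, $F=F^-$ and $\nabla=\nabla^+$. We calculate at a point where $D\xi=D\eta=D\zeta=0$. We set $Y=\eta^\sharp$, $Z=\zeta^\sharp$ and
$$\hat\xi=\la\xi,F\ra\in\Omega^2(M),\qquad\hat\xi_X=\hat\xi(e_k,X)\,e_k,$$
and similarly for $\eta$ and $\zeta$. A dot denotes the scalar product $g$. By \eqref{Dpsi} and \eqref{split},
\begin{equation}\label{ders}
\nabla_X\xi^\sharp=\hat\xi_X,\qquad D_X(s_-\xi)=F(X,\xi^\sharp),\qquad D_X(s_+\xi)=\psi(\hat\xi_X).
\end{equation}
In particular $\la(D_Xs_+)\xi,\eta\ra=\hat\xi(Y,X)$.

An element $\lambda\in\lf$ acts on $s_+$ by $(\lambda s_+)\xi=[\lambda,s_+\xi]-s_+[\lambda,\xi]$, so that
$$\la(\lambda s_+)\xi,\eta\ra=c(\lambda,s_+\xi,s_-\eta).$$
For $\lambda=\psi(X)$ this action is $D^+_X-D^-_X$, and we get
\begin{equation}\label{A1}
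c(\psi(X),s_+\xi,s_-\eta)=\la\eta,F^+(X,\xi^\sharp)\ra-\hat\xi(Y,X).
\end{equation}
For $\lambda=F(X,X')$ it is the covariant exterior derivative of $Ds_+$, and we get
\begin{multline}\label{A2}
c(F(X,X'),s_+\xi,s_-\eta)=(\nabla_X\hat\xi)(Y,X')-(\nabla_{X'}\hat\xi)(Y,X)\\
+\hat\xi_{X'}\cdot\hat\eta_X-\hat\xi_X\cdot\hat\eta_{X'}+\hat\xi(Y,H(X,X')).
\end{multline}

By definition
$$\cY(\xi,\eta,\zeta)=c(s_+\xi,s_-\eta,s_-\zeta)-\hat\xi(Y,Z).$$
Substituting $s_-\zeta=s_+\zeta-\psi(Z)$ and using \eqref{A1} with $X=Z$, we obtain the second expression for $\cY$.

By \eqref{ders} and \eqref{A2}, the derivative of $\cY(\xi,\eta,\zeta)$ along $X$ is $T_1+T_2+T_3+T_4$, where
\begin{align*}
T_1={}&c(\psi(\hat\xi_X),s_-\eta,s_-\zeta),\\
T_2={}&-c(F(X,Y),s_+\xi,s_-\zeta)\\
={}&(\nabla_X\hat\xi)(Y,Z)+(\nabla_Y\hat\xi)(Z,X)-\hat\xi_Y\cdot\hat\zeta_X+\hat\xi_X\cdot\hat\zeta_Y+\hat\xi(H(X,Y),Z),\\
T_3={}&c(F(X,Z),s_+\xi,s_-\eta)\\
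={}&(\nabla_X\hat\xi)(Y,Z)+(\nabla_Z\hat\xi)(X,Y)+\hat\xi_Z\cdot\hat\eta_X-\hat\xi_X\cdot\hat\eta_Z+\hat\xi(H(Z,X),Y),\\
T_4={}&-(\nabla_X\hat\xi)(Y,Z)-\hat\xi_Z\cdot\hat\eta_X+\hat\xi_Y\cdot\hat\zeta_X.
\end{align*}
The Bianchi identity gives $d\hat\xi=0$ at our point, i.e.\ the cyclic sum of $(\nabla_X\hat\xi)(Y,Z)+\hat\xi(H(X,Y),Z)$ vanishes. Therefore
$$T_2+T_3+T_4=\hat\xi_X\cdot\bigl(\hat\zeta_Y-\hat\eta_Z-H(Y,Z)\bigr).$$
On the other hand, $s_-\eta=s_+\eta-\psi(Y)$ together with \eqref{A1} and \eqref{FF} gives
\begin{align*}
c(\psi_k,s_-\eta,s_-\zeta)&=\la\zeta,F^+(e_k,Y)-[\psi_k,\psi(Y)]\ra+\hat\eta(e_k,Z)\\
&=-\hat\zeta(e_k,Y)+H(e_k,Y,Z)+\hat\eta(e_k,Z).
\end{align*}
So $T_1=-(T_2+T_3+T_4)$, and $D^-\cY=0$.

Finally, \eqref{Dpsi}, \eqref{FF} and \eqref{split} are preserved when we exchange the labels $+$ and $-$ and change the signs of $H$ and of the pairing on $\dd$. Up to a sign and a permutation of the arguments, this exchanges the two expressions for $\cY$. Hence also $D^+\cY=0$.

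\end{document}
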